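\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Multiplicity-free quantum products and Seidel neighborhoods]
{Multiplicity-free quantum products and Seidel neighborhoods in flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\QKv}{Q_K^{\vee}}
\newcommand{\lng}{w_{\circ}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\pair}[2]{\langle #1,\,#2\rangle}
\newcommand{\mcr}[1]{\lfloor #1\rfloor}
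\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\qwt}{qwt}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\val}{val}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{conj}[lem]{Conjecture}
\newtheorem{que}[lem]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\begin{document}

\begin{abstract}
We characterize the Schubert varieties of a flag manifold $G/P$ whose (torus-equivariant) 3-point, genus 0, $K$-theoretic Gromov-Witten invariants are all computed by two-point curve neighborhoods. They are those whose quantum product with the class of a point is multiplicity-free. The neighborhoods then have rational singularities, and the evaluation maps onto them have rational general fibers. As a consequence, we prove the conjecture of Buch, Chaput, and Perrin on Seidel neighborhoods, in all degrees and all Lie types. We also show that a multiplicity-free product in quantum cohomology determines the corresponding product in quantum $K$-theory, by M\"obius inversion for an order defined by the quantum Bruhat graph.
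\end{abstract}

\maketitle

\section{Introduction.}

Let $Y=G/P$ be a flag manifold of a simple, simply-connected complex algebraic group $G$, with maximal torus $T$. Take opposite Schubert varieties $Y_u,Y^v\subset Y$ and an effective degree $d\in H_2(Y;\mathbb Z)$. They define a Gromov-Witten variety and a two-point curve neighborhood,
\[
M_d(Y_u,Y^v):=\ev_1^{-1}(Y_u)\cap\ev_2^{-1}(Y^v)\subset\Mb_{0,3}(Y,d),\qquad
\Gamma_d(Y_u,Y^v):=\ev_3(M_d(Y_u,Y^v)).
\]
The neighborhood is swept out by the stable curves of degree $d$ that join $Y_u$ to $Y^v$. Suppose that the map
\begin{equation}\label{eq:ev}
\ev_3:M_d(Y_u,Y^v)\longrightarrow\Gamma_d(Y_u,Y^v)
\end{equation}
is cohomologically trivial, meaning that the derived direct image of the structure sheaf is the structure sheaf. Then the $K$-theoretic Gromov-Witten (KGW) invariants can be computed on $Y$ itself:
\begin{equation}\label{eq:qc}
\langle\CO_u,\CO^v,\gamma\rangle_d=\chi_Y^T\bigl([\CO_{\Gamma_d(Y_u,Y^v)}]\cdot\gamma\bigr)\qquad\text{for all }\gamma\in K_T(Y).
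\end{equation}
This ``quantum equals classical'' identity always holds when $Y$ is cominuscule \cite{BCMP2}. For general $Y$ it can fail, even if $Y^v$ is a divisor \cite{LM,LNSX}.

Buch, Chaput, and Perrin predicted that no failure occurs for Seidel classes. Let $W^{\mathrm{comin}}$ be the subset of the Weyl group $W$ consisting of the identity and the minimal representatives of the point classes of the cominuscule flag manifolds of $G$. For $w\in W^{\mathrm{comin}}$ and $u\in W$, there is a degree $d(w,u)$ such that
\begin{equation}\label{eq:seidel}
[Y^w]*[Y^u]=q^{d(w,u)}[Y^{wu}]
\end{equation}
in quantum cohomology \cite{Bel,CMP}. Write $\lng$ for the longest element of $W$, and $\Gamma_e(\Omega)$ for the union of the stable curves of degree $e$ that meet a subvariety $\Omega$.

\begin{conj}[{Buch-Chaput-Perrin \cite[Sections 1 and 8]{BCP}}]\label{conj:BCP}
For $w\in W^{\mathrm{comin}}$, $u\in W$, and every effective degree $e$, we have
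\begin{equation}\label{eq:BCP}
\Gamma_{d(w,u)+e}(Y_{\lng w},Y^u)=\Gamma_e(w^{-1}Y^{wu}),
\end{equation}
and the map $\ev_3:M_{d(w,u)+e}(Y_{\lng w},Y^u)\to\Gamma_e(w^{-1}Y^{wu})$ is cohomologically trivial.
\end{conj}

We prove this conjecture for every $G/P$ (Theorem~\ref{thm:seidel}), as a special case of a general result. Call a quantum product of Schubert classes \emph{multiplicity-free} if all its structure constants are $0$ or $1$. Theorem~\ref{thm:main} says that if one of the three products
\begin{equation}\label{eq:three}
[Y_u]*[Y^v],\qquad[\pt]*[Y_u],\qquad[\pt]*[Y^v]
\end{equation}
is multiplicity-free, then in every degree the map \eqref{eq:ev} has rational general fibers, its target has rational singularities, and \eqref{eq:qc} holds. This is sharp in the following sense: for fixed $v$, identity \eqref{eq:qc} holds for all $u$ and $d$ if and only if $[\pt]*[Y^v]$ is multiplicity-free (Corollary~\ref{cor:criterion}).

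There are two further applications. First, \eqref{eq:qc} holds without restriction on the two-step flag manifolds of type $A$ that have a block of size one, and it holds on every flag manifold of type $A$ when $Y^v$ is a special Schubert variety (Corollary~\ref{cor:typeA}). Second, when $[Y_u]*[Y^v]$ is multiplicity-free, it determines $\CO_u\star\CO^v$ in non-equivariant quantum $K$-theory (Theorem~\ref{thm:mobius}).

The following parts of Conjecture~\ref{conj:BCP} were known. In \cite{BCP}, equality \eqref{eq:BCP} is proved for $e=0$ and, building on \cite{Tar}, for all $e$ in type $A$; the full conjecture is proved there for cominuscule $Y$. The conjecture implies a Seidel product formula in equivariant quantum $K$-theory, which Ikeda, Kouno, and Naito \cite{IKN} recently established by algebraic means. That formula is an identity of classes and does not control the individual higher direct images. As for \eqref{eq:qc}, the cominuscule case \cite{BCMP2} rests on \cite{BM,CP}. Divisors were treated for incidence varieties in \cite{Xu} and for symplectic Grassmannians of lines in \cite{BPX}. Lenart, Naito, Sagaki, and Xu \cite{LNSX} then proved \eqref{eq:qc} for the divisor $Y^{s_i}$ of any $G/P$ under the condition $\pair{\varpi_i}{\theta^\vee}=1$. We will see that this condition says exactly that $[\pt]*[Y^{s_i}]$ is multiplicity-free. Our criterion turns the remaining classification problem into one about quantum cohomology, which we leave open.

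\begin{que}
For which $G/P$ is the product of $[\pt]$ with every Schubert class multiplicity-free?
\end{que}

Our starting point is the idea of \cite{LNSX}. A 3-point invariant is a quantum product paired with 2-point invariants, and the latter are equal to $0$ or $1$ according to an inequality in the quantum Bruhat graph. In \cite{LNSX} the product is given by the Chevalley formula, and sign-reversing involutions make the resulting sum collapse. We show that such a collapse takes place for any multiplicity-free product. No $K$-theoretic product formula is available as input, so we move along edges of the quantum Bruhat graph geometrically, by Hecke modifications of parabolic bundles on $\BP^1$. The description of Gromov-Witten invariants by such bundles is taken from \cite{TW,BK}; see also \cite{Bel}. The induction over $\BP^1$-fibrations, including the treatment of singularities, adapts Brion's work on multiplicity-free subvarieties of finite flag manifolds \cite{Br1,Br2}. The classical analog of our M\"obius formula is due to Knutson \cite{Knu}.

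Section~\ref{sec:prelim} collects notation and the known results that we use. Section~\ref{sec:main} states the main results and derives Conjecture~\ref{conj:BCP} from them. Their proofs occupy Section~\ref{sec:proofs}.

\section{Preliminaries.}\label{sec:prelim}

\subsection{Notation for root systems.}
Fix $T\subset B\subset P\subsetneq G$, with $B$ a Borel subgroup. Let $\Delta\supset\Delta^+$ be the roots and the positive roots, $\alpha_j$ and $\varpi_j$ $(j\in I)$ the simple roots and fundamental weights, $\theta$ the highest root, and $Q^\vee$ the coroot lattice. The Weyl group $W_P$ of $P$ is generated by the $s_j$ with $j\notin K$, for a non-empty subset $K\subset I$. We write $\Delta_P$ for the root system of its Levi subgroup. We identify $W/W_P$ with the set $W^P$ of minimal coset representatives, by $wW_P\mapsto\mcr{w}$.

We have $H_2(Y;\mathbb Z)=\QKv:=\bigoplus_{j\in K}\mathbb Z\alpha_j^\vee$, and $d\ge0$ means that $d$ is effective. The projection $[\,\cdot\,]:Q^\vee\to\QKv$ is $W_P$-invariant. The degree $c_1(d):=\int_dc_1(T_Y)$ satisfies $c_1([\mu])=\sum_{\alpha\in\Delta^+\setminus\Delta_P}\pair{\alpha}{\mu}$.

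\subsection{Schubert varieties and Gromov-Witten varieties.}
For $w\in W$, let $Y_w$ and $Y^w$ be the closures of the cells $Y_w^\circ=BwP/P$ and $B^-wP/P$, and let $\CO_w$, $\CO^w$ be the classes of their structure sheaves. With $w^\vee:=\mcr{\lng w}$, we have $Y^w=\lng Y_{w^\vee}$. The variety $Y_1$ is a point.

For $w_1,w_2,w_3\in W^P$, $d\ge0$, and general $g_1,g_2,g_3\in G$, set
\[
\GW_d(w_1,w_2,w_3):=\bigcap_{k=1}^3\ev_k^{-1}(g_kY_{w_k})\subset\Mb_{0,3}(Y,d).
\]
We use the following consequences of Kleiman transversality; see \cite[Lemma~14]{FP}, \cite[Section~4]{BM}, and \cite[Sections~2 and 3]{BCMP1}.

\begin{prop}\label{prop:kleiman}
The scheme $\GW_d(w_1,w_2,w_3)$ is empty, or reduced of the expected dimension with rational singularities. The maps with domain $\BP^1$ that send the $k$-th marked point into $g_kY_{w_k}^\circ$ for all $k$ form a dense open subset. The Euler characteristic of its structure sheaf is the non-equivariant invariant $\langle\CO_{w_1},\CO_{w_2},\CO_{w_3}\rangle_d$. If the expected dimension is $0$, its cardinality is the coefficient of $q^d[Y^{w_3}]$ in $[Y_{w_1}]*[Y_{w_2}]$.
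\end{prop}

Since $(B,\lng B)$ lies in the open $G$-orbit of $(G/B)^2$, the first two assertions also apply to $M_d(Y_u,Y^v)$. This variety is irreducible when it is non-empty \cite[Section~3]{BCMP1}, and its structure sheaf has $T$-equivariant class $\ev_1^*\CO_u\cdot\ev_2^*\CO^v$. By the projection formula, \eqref{eq:qc} therefore follows from the cohomological triviality of \eqref{eq:ev}.

\begin{thm}[{Koll\'ar \cite{Kol}; see \cite[Theorem 3.1]{BM}, \cite[Proposition~5.2]{BCMP1}}]\label{thm:kollar}
A surjective morphism of irreducible complex projective varieties with rational singularities is cohomologically trivial if its general fibers are rationally connected.
\end{thm}

\subsection{The quantum Bruhat graph and 2-point invariants.}
The quantum Bruhat graph has vertex set $W$. For $\alpha\in\Delta^+$, it has a Bruhat edge $w\to ws_\alpha$ of weight $0$ if $\ell(ws_\alpha)=\ell(w)+1$, and a quantum edge $w\to ws_\alpha$ of weight $\alpha^\vee$ if $\ell(ws_\alpha)=\ell(w)+1-2\pair{\rho}{\alpha^\vee}$; here $\rho=\sum_j\varpi_j$. All shortest paths from $z$ to $x$ have the same weight $\qwt(z\Rightarrow x)$, and every other path has weight at least as large \cite[Proposition~8.1]{LNSSS1}. The projection $[\qwt(z\Rightarrow x)]$ depends only on $zW_P$ and $xW_P$ \cite[Lemma~7.2]{LNSSS2}. Hence the following is a partial order.

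\begin{dfn}
On $\Xi:=W^P\times\QKv$, we write $(z,e)\le(x,d)$ if $[\qwt(z\Rightarrow x)]\le d-e$.
\end{dfn}

For a Schubert variety $\Omega$, the neighborhood $\Gamma_d(\Omega)$ is a Schubert variety for the same Borel subgroup; we set $\Gamma_0(\Omega)=\Omega$. If $\Omega$ is $T$-stable, then
\begin{equation}\label{eq:onept}
\langle[\CO_\Omega],\gamma\rangle_d=\chi_Y^T([\CO_{\Gamma_d(\Omega)}]\cdot\gamma)
\end{equation}
by \cite[Proposition~3.2]{BCMP1}. For $d=0$ we take this as the definition.

\begin{lem}[{\cite{BCLM}, \cite[Lemma~4.1]{LNSX}}]\label{lem:2pt}
Let $z,x\in W^P$ and $d\ge0$. Then $Y^z$ meets $\Gamma_d(Y_x)$ if and only if $(z,0)\le(x,d)$. The invariant $\langle\CO^z,\CO_x\rangle_d$ is $1$ in this case, and $0$ otherwise.
\end{lem}

\subsection{Quantum $K$-theory.}
The product $\star$ of $QK_T(Y)$ is characterized by
\begin{equation}\label{eq:metric}
(\!(a\star b,c)\!)=\sum_{d\ge0}\sQ^d\langle a,b,c\rangle_d,\qquad\text{where}\quad(\!(a,c)\!):=\sum_{d\ge0}\sQ^d\langle a,c\rangle_d.
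\end{equation}
For $\zeta=(z,e)$ with $e\ge0$, put $\CO^\zeta:=\sQ^e\CO^z$. Write $\CO_u\star\CO^v=\sum_\zeta N^\zeta\CO^\zeta$ in the non-equivariant ring $QK(Y)$. As in \cite[Section~4.1]{LNSX}, equation \eqref{eq:metric} and Lemma~\ref{lem:2pt} give
\begin{equation}\label{eq:key}
\langle\CO_u,\CO^v,\CO_x\rangle_d=\sum_{\zeta\le(x,d)}N^\zeta.
\end{equation}

\section{Main Results.}\label{sec:main}

\subsection{Statements of the main results.}
Let $u,v\in W^P$.

\begin{thm}\label{thm:main}
Assume that one of the products \eqref{eq:three} is multiplicity-free. Then the following hold for every $d\ge0$ such that $M_d(Y_u,Y^v)\ne\emptyset$.
\begin{enumerate}
\item The general fibers of $\ev_3:M_d(Y_u,Y^v)\to\Gamma_d(Y_u,Y^v)$ are irreducible rational varieties.
\item The variety $\Gamma_d(Y_u,Y^v)$ has rational singularities.
\item The map $\ev_3$ is cohomologically trivial. In particular, \eqref{eq:qc} holds.
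\end{enumerate}
\end{thm}

\begin{cor}\label{cor:criterion}
For $v\in W^P$, the following are equivalent.
\begin{enumerate}
\item[(a)] The product $[\pt]*[Y^v]$ is multiplicity-free.
\item[(b)] The conclusions of Theorem~\ref{thm:main} hold for all $u\in W^P$.
\item[(c)] Identity \eqref{eq:qc} holds for all $u\in W^P$ and $d\ge0$.
\end{enumerate}
\end{cor}

\begin{proof}
Theorem~\ref{thm:main} gives (a) $\Rightarrow$ (b), and (b) $\Rightarrow$ (c) is immediate. Assume (c), and suppose that $q^d[Y^u]$ has coefficient $n>0$ in $[\pt]*[Y^v]$. By Proposition~\ref{prop:kleiman}, the fiber of $M_d(Y_u,Y^v)$ over a general point of $Y$ consists of $n$ reduced points. Hence $\Gamma_d(Y_u,Y^v)=Y$. For $\gamma=\CO_1$, the non-equivariant specialization of \eqref{eq:qc} reads $n=1$.
\end{proof}

Let $S(u,v)$ be the set of $(z,e)\in\Xi$ such that $q^e[Y^z]$ occurs in $[Y_u]*[Y^v]$, and set
\[
U(u,v):=\{\xi\in\Xi\mid\zeta\le\xi\text{ for some }\zeta\in S(u,v)\}.
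\]
The next statement needs no assumption on multiplicities.

\begin{prop}\label{prop:nonempty}
Let $x\in W^P$ and $d\ge0$. A general translate of $Y_x$ meets $\Gamma_d(Y_u,Y^v)$ if and only if $(x,d)\in U(u,v)$.
\end{prop}

\begin{thm}\label{thm:mobius}
Assume that $[Y_u]*[Y^v]$ is multiplicity-free. Then $\GW_d(u,v^\vee,x)$ is an irreducible rational variety if $(x,d)\in U(u,v)$, and is empty otherwise. Non-equivariantly, we have
\begin{equation}\label{eq:axiom}
\langle\CO_u,\CO^v,\CO_x\rangle_d=
\begin{cases}1&\text{if }(x,d)\in U(u,v),\\0&\text{otherwise},\end{cases}
\end{equation}
and, with $\mu$ the M\"obius function of $(\Xi,\le)$,
\begin{equation}\label{eq:mobius}
\CO_u\star\CO^v=\sum_{\eta\in U(u,v)}\Biggl(\sum_{\zeta\in U(u,v),\ \zeta\le\eta}\mu(\zeta,\eta)\Biggr)\CO^\eta.
\end{equation}
\end{thm}

By Lemma~\ref{lem:2pt}, the right-hand side of \eqref{eq:axiom} equals $1$ exactly when $\langle\CO^z,\CO_x\rangle_{d-e}=1$ for some term $q^e[Y^z]$ of the cohomological product. So, like the divisor axiom of \cite{LNSX}, it reduces 3-point invariants to 2-point invariants.

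\begin{ex}
For the Grassmannian of planes in $\BC^4$, index Schubert classes by partitions. We have $[Y^{(1)}]*[Y^{(2,1)}]=[Y^{(2,2)}]+q$. The elements of $\Xi$ lying above both $((2,2),0)$ and $(\emptyset,1)$ are those lying above $((1),1)$. Hence \eqref{eq:mobius} gives $\CO^{(1)}\star\CO^{(2,1)}=\CO^{(2,2)}+\sQ-\sQ\CO^{(1)}$, in agreement with \cite{BM}.
\end{ex}

\subsection{Seidel neighborhoods.}

\begin{thm}\label{thm:seidel}
Conjecture~\ref{conj:BCP} holds for every flag manifold $G/P$. Moreover, the general fibers of the evaluation map in that conjecture are rational.
\end{thm}

\begin{proof}
Put $\delta:=d(w,u)$, $z:=\mcr{wu}$, and $\Omega:=w^{-1}Y^{wu}$. Since $Y_{\lng w}=\lng Y^w$, equation \eqref{eq:seidel} says that $[Y_{\lng w}]*[Y^u]=q^\delta[Y^z]$. Thus Theorem~\ref{thm:main} applies, and only \eqref{eq:BCP} remains to be shown.

Write $\Gamma:=\Gamma_{\delta+e}(Y_{\lng w},Y^u)$. By \cite[Section~7]{BCP}, we have $\Gamma_\delta(Y_{\lng w},Y^u)=\Omega$. Attaching a curve of degree $e$ at the third marked point shows that $\Gamma_e(\Omega)\subset\Gamma$.

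By Proposition~\ref{prop:nonempty}, a general translate of $Y_x$ meets $\Gamma$ if and only if $(z,\delta)\le(x,\delta+e)$. By Lemma~\ref{lem:2pt}, this is also the condition for it to meet $\Gamma_e(\Omega)=w^{-1}\Gamma_e(Y^z)$. The codimension of a subvariety of $Y$ is the least dimension of a Schubert variety whose general translate meets it. Hence $\Gamma$ and $\Gamma_e(\Omega)$ have the same dimension. Since $\Gamma$ is irreducible, they are equal.
\end{proof}

\begin{rem}
By Theorem~\ref{thm:seidel} and \eqref{eq:onept}, we have $\langle\CO_{\lng w},\CO^u,\gamma\rangle_{\delta+e}=\langle[\CO_\Omega],\gamma\rangle_e$ for $e\ge0$. In all other degrees the invariant vanishes, by Proposition~\ref{prop:nonempty}. Thus \eqref{eq:metric} gives $\CO_{\lng w}\star\CO^u=\sQ^\delta[\CO_\Omega]$ in $QK_T(Y)$. This is a geometric proof of the Seidel product formula of \cite{IKN}.
\end{rem}

\subsection{Further cases.}
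If $Y$ is cominuscule, then $[\pt]$ is a Seidel class, so Corollary~\ref{cor:criterion} recovers \eqref{eq:qc} as proved in \cite{BCMP2}.

In type $A$, call a Schubert variety \emph{special} if it is the preimage of a Schubert variety in a Grassmannian whose partition has one row or one column. The quantum Pieri formula \cite{CF,Bu} shows that the product of a special class with any Schubert class is multiplicity-free.

\begin{cor}\label{cor:typeA}
Let $G=\mathrm{SL}_n$.
\begin{enumerate}
\item If $Y^v$ is special, then the conclusions of Theorems~\ref{thm:main} and \ref{thm:mobius} hold for all $u$.
\item If $Y=\Fl(a,b;n)$ and one of $a$, $b-a$, $n-b$ equals $1$, then the conclusions of Theorem~\ref{thm:main} hold for all $u$ and $v$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from the Pieri formula. For (2), by duality we may assume that $a=1$ or $b-a=1$. The set $W^{\mathrm{comin}}$ is the group generated by the cycle $c:i\mapsto i+1\pmod n$. Multiplying the longest element of $W^P$ on the left by $c^b$ gives the permutation
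\[
y=[\,b-a+1,\dots,b,\ 1,\dots,b-a,\ b+1,\dots,n\,].
\]
It is Grassmannian, with shape the $a\times(b-a)$ rectangle, so $Y^y$ is special. By \eqref{eq:seidel}, the product $[\pt]*[Y^v]$ equals $[Y^{c^{-b}}]*[Y^y]*[Y^v]$ up to a monomial in $q$. Multiplication by $[Y^{c^{-b}}]$ maps the elements $q^e[Y^z]$ injectively to elements of the same form. Hence $[\pt]*[Y^v]$ is multiplicity-free.
\end{proof}

For complete flags, an explicit Pieri formula in equivariant quantum $K$-theory is given in \cite{NNS}.

\begin{ex}
Let $i\in K$. We claim that $[\pt]*[Y^{s_i}]$ is multiplicity-free if and only if $\pair{\varpi_i}{\theta^\vee}=1$. The quantum Chevalley formula \cite{FW} contributes $\pair{\varpi_i}{\theta^\vee}$ to the coefficient of $q^{[\theta^\vee]}[Y^{s_\theta\lng}]$, so the condition is necessary.

Conversely, all terms of the product have non-zero degree. By the comparison formula \cite{Woo} and the Chevalley formula for $G/B$, each non-zero coefficient equals $\pair{\varpi_i}{\alpha^\vee}$ for the label $\alpha$ of a quantum edge. Such a root is either long, in which case $\alpha^\vee\le\theta^\vee$, or supported on short simple roots, which span a subsystem of type $A$ \cite[Section~4.1]{LNSSS1}. So the condition is sufficient. In particular, under this condition Theorem~\ref{thm:main}(1) gives the rational connectedness asked for in \cite[Question~1.2]{LNSX}.
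\end{ex}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:mobius}.}\label{sec:proofs}

\subsection{Proof strategy.}
Both $\GW_d(w_1,w_2,w_3)$ and the general fiber of \eqref{eq:ev} are birational to fibers of a morphism to a stack of parabolic $G$-bundles. We fix the conditions at two marked points. The third condition and the degree form an element $\xi\in\Xi$, which we vary along edges of the quantum Bruhat graph. Each step either adds a $\BP^1$ to the fiber, or multiplies it by a finite set. We will show that the size of this finite set divides a structure constant of the product of the two fixed classes.

We use the following terminology. Let $f:\CX\to\CX'$ be a dominant representable morphism of finite type between integral algebraic stacks over $\BC$. A \emph{generic fiber} of $f$ is its fiber over a morphism $\Spec F\to\CX'$, with $F$ a field, whose image is the generic point. It is reduced, and its generic points lie over the generic point of $\CX$. If the generic fibers are finite, their common length is $\deg f$. We say that $f$ \emph{has rational fibers} if each generic fiber is an integral $F$-rational variety. The fibers over general complex points are then rational. This property is unaffected by shrinking $\CX$ to a dense open substack. It is preserved by composition, and by base change along a $\BP^1$-bundle over $\CX'$. It holds for morphisms of degree $1$, and for $\BP^1$-bundles with a section.

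\subsection{Parabolic bundles and their reductions.}
Fix distinct points $p_1,p_2,p_3\in\BP^1$. Let $\CB$ be the stack of $G$-bundles $E$ on $\BP^1$ with flags $b_k\in E_{p_k}/B$ for $k=1,2,3$. It is smooth, irreducible, and locally of finite type. The objects with $E$ trivial form the dense open substack $[G\backslash(G/B)^3]$.

A section $\sigma$ of $E/P\to\BP^1$ has a degree $d\in\QKv$, which need not be effective. It is defined by $\pair{\varpi_i}{d}=\deg\sigma^*\CO(\varpi_i)$ for $i\in K$, where $\CO(\varpi_i)$ comes from the $G$-equivariant line bundle of the divisor $Y^{s_i}$. We say that $\sigma$ has \emph{position} $w\in W^P$ at $p_k$ if $\sigma(p_k)\in Y_w^\circ$ in a trivialization of $E_{p_k}$ that takes $b_k$ to $B$.

Let $\CI(w_1,w_2,w_3;d)$ be the stack of objects of $\CB$ together with a section of degree $d$ and positions $w_1,w_2,w_3$. It is a bundle with fiber $\prod_kPw_k^{-1}B/B$ over the stack of $P$-bundles of degree $d$. The latter is smooth and connected, because $\pi_1(P)=\QKv$. Hence $\CI(w_1,w_2,w_3;d)$ is smooth and irreducible. By Riemann-Roch, its dimension is
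\begin{equation}\label{eq:dim}
\dim\CB+c_1(d)+\ell(w_1)+\ell(w_2)+\ell(w_3)-2\dim Y.
\end{equation}
The forgetful morphism to $\CB$ is representable and of finite type. Let $\CZ(w_1,w_2,w_3;d)$ be the closure of its image, with the reduced structure.

\emph{Until the end of Section~\ref{subsec:mf}, we fix $w_1$ and $w_2$.} For $\xi=(w,d)\in\Xi$, we abbreviate the resulting dominant morphism to
\[
\pi_\xi:\CI_\xi:=\CI(w_1,w_2,w;d)\longrightarrow\CZ_\xi:=\CZ(w_1,w_2,w;d),
\]
and we call $\xi$ the \emph{type} of a section in $\CI_\xi$. Restricting to trivial bundles and applying Proposition~\ref{prop:kleiman}, we obtain the following.

\begin{lem}\label{lem:dominant}
We have $\CZ_\xi=\CB$ if and only if $d\ge0$ and $\GW_d(w_1,w_2,w)\neq\emptyset$. In this case, the general fiber of $\pi_\xi$ is a dense open subset of $\GW_d(w_1,w_2,w)$. If $\pi_\xi$ is also generically finite, then $\deg\pi_\xi$ is the coefficient of $q^d[Y^w]$ in $[Y_{w_1}]*[Y_{w_2}]$.
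\end{lem}

\subsection{Hecke modifications.}
Let $t$ be a local coordinate at $p_3$, and put $\CK:=\BC(\!(t)\!)$. Let $\bI\subset G(\BC[\![t]\!])$ be the Iwahori subgroup determined by $B$, and let $\bP_j\supset\bI$, $j\in I\sqcup\{0\}$, be the minimal parahoric subgroups. The classical part of the affine simple root $\alpha_j$ is $\bar\alpha_j=\alpha_j$ for $j\in I$, and $\bar\alpha_0=-\theta$.

The stack $\CB$ classifies torsors under a parahoric group scheme with Iwahori level at the three points. Replacing $\bI$ by $\bP_j$ at $p_3$ gives a smooth algebraic stack $\CB_j$ (see \cite{Hei}) and a $\BP^1$-bundle
\[
\rho_j:\CB\longrightarrow\CB_j
\]
with fiber $\bP_j/\bI$. Concretely, take $y\in\CB(\BC)$ and trivialize its bundle on the formal disc at $p_3$ so that $b_3=B$. Regluing by $g\in G(\CK)$ gives an object $y_g$ that depends only on $g\bI$, and the fiber of $\rho_j$ through $y$ is $\{y_g\mid g\bI\in\bP_j/\bI\}$. We call a closed subset of $\CB$ \emph{$j$-saturated} if it is a union of fibers of $\rho_j$.

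\begin{lem}\label{lem:saturated}
A non-empty closed subset of $\CB$ that is $j$-saturated for all $j\in I\sqcup\{0\}$ is equal to $\CB$.
\end{lem}

\begin{proof}
Every $G$-bundle on $\mathbb A^1=\BP^1\setminus\{p_3\}$ is trivial. Evaluation at $p_1$ and $p_2$ maps $G(\BC[\mathbb A^1])$ onto $G\times G$, since $G$ is generated by root subgroups. Therefore any two complex points of $\CB$ are isomorphic over $\mathbb A^1$, so they have the form $y$ and $y_g$. As $G$ is simply-connected, the $\bP_j$ generate $G(\CK)$. Hence the two points are joined by a chain of fibers of the maps $\rho_j$.
\end{proof}

The affine Weyl group $W\ltimes Q^\vee$ acts on $\Xi$ by
\[
x\cdot(w,d)=(\mcr{xw},d)\quad(x\in W),\qquad t_\mu\cdot(w,d)=(w,d+[w^{-1}\mu])\quad(\mu\in Q^\vee).
\]
This action records how types change. A section $\sigma$ for $y$ restricts to $\BP^1\setminus\{p_3\}$ and then extends uniquely to a section for $y_g$. Suppose that $\sigma$ has type $\xi=(w,d)$ for $y$. We can choose the trivialization on the disc so that $\sigma$ is the constant section $wP$, because $\bI$ is transitive on formal arcs in $Y$ that start in $Y_w^\circ$. Let $\dot w\in G$ represent $w$, and write
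\[
g^{-1}\dot w=kp,\qquad k\in G(\BC[\![t]\!]),\quad p\in P(\CK).
\]
For $y_g$, the position of $\sigma$ is the cell containing $k(0)P$. Its degree differs from $d$ by the element $\val(p)\in\QKv$ given, up to a fixed sign, by the orders of the characters of $P$ on $p$. Thus the new type depends only on the double coset $\bI g^{-1}\dot w\,\ker(\val)$. If $g^{-1}$ represents an element $x$ of the affine Weyl group, the new type is $x\cdot\xi$; here we normalize the sign of the translations accordingly.

We call $j$ an \emph{ascent} of $\xi=(w,d)$ if $w^{-1}\bar\alpha_j\in\Delta^+\setminus\Delta_P$, a \emph{descent} if $-w^{-1}\bar\alpha_j\in\Delta^+\setminus\Delta_P$, and \emph{neutral} if $w^{-1}\bar\alpha_j\in\Delta_P$. Note that $j$ is a descent of $\xi$ if and only if it is an ascent of $s_j\xi$.

\begin{lem}\label{lem:hecke}
Let $\xi\in\Xi$ and $j\in I\sqcup\{0\}$.
\begin{enumerate}
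\item If $j$ is an ascent of $\xi$, then $\CI_{s_j\xi}$ is isomorphic over $\CB$ to the complement of the diagonal section in the $\BP^1$-bundle $\CI_\xi\times_{\CB_j}\CB\to\CI_\xi$. Here the fiber product is mapped to $\CB$ by the second projection. In particular,
\[
\dim\CI_{s_j\xi}=\dim\CI_\xi+1,\qquad\CZ_{s_j\xi}=\rho_j^{-1}\rho_j(\CZ_\xi).
\]
\item If $j$ is not an ascent of $\xi$, then $\CZ_\xi$ is $j$-saturated. If $j$ is neutral, then $s_j\xi=\xi$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a section $\sigma$ of type $\xi$ for $y$, trivialized as above, and consider its type at the points of $\bP_j/\bI$. The type is $\xi$ at $\bI$ and $s_j\xi$ at $s_j\bI$. The affine root subgroup $U_{\alpha_j}$ is transitive on the complement of $\bI$, and $U_{-\alpha_j}$ is transitive on the complement of $s_j\bI$. If $\pm w^{-1}\bar\alpha_j$ is a root of $P$, then $\dot w^{-1}U_{\pm\alpha_j}\dot w\subset\ker(\val)$, so the type is constant on the orbits of $U_{\pm\alpha_j}$. This leaves three cases.
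\begin{itemize}
\item If $j$ is neutral, the type is $\xi$ on the whole line.
\item If $j$ is an ascent, the type is $\xi$ at $y$, and $s_j\xi\ne\xi$ at all other points.
\item If $j$ is a descent, the type is $s_j\xi\ne\xi$ at exactly one point, and $\xi$ at all other points.
\end{itemize}

Let $j$ be an ascent. By the second case, transferring $\sigma$ sends the complement of the diagonal to $\CI_{s_j\xi}$. This is a morphism. Indeed, over a reduced base, the Pl\"ucker line subbundles of $\sigma$ map meromorphically to the modified bundles. Their order along $p_3$ is constant, because the new degree is constant. After a twist by this order they are again subbundles.

By the third case, applied to $s_j\xi$, the morphism is bijective on the complex points of each fiber over $\CB$. Its source and target are smooth and irreducible, so it is an isomorphism by Zariski's main theorem. Since $\rho_j$ is smooth and proper, the formula for $\CZ_{s_j\xi}$ follows. This proves (1).

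For a descent, (2) follows from (1) applied to $s_j\xi$. If $j$ is neutral, the image of $\pi_\xi$ is a union of fibers of the open map $\rho_j$, and so is its closure.
\end{proof}

\begin{rem}
By \eqref{eq:dim}, an ascent raises $\ell(w)+c_1(d)$ by one. It is therefore an edge of the parabolic quantum Bruhat graph of \cite{LNSSS1}, with label $w^{-1}\bar\alpha_j$. It is a quantum edge exactly when $j=0$.
\end{rem}

Let $\CZ\subset\CB$ be an integral closed substack that is not $j$-saturated. Then $\CZ\to\rho_j(\CZ)$ is generically finite; we denote its degree by $m_j(\CZ)$. The codimension of $\rho_j^{-1}\rho_j(\CZ)$ is one less than that of $\CZ$.

\begin{lem}\label{lem:step}
Let $j$ be an ascent of $\xi$.
\begin{enumerate}
\item Suppose that $\pi_\xi$ is generically finite and $\CZ_\xi$ is not $j$-saturated. Then $\pi_{s_j\xi}$ is generically finite, of degree $m_j(\CZ_\xi)\deg\pi_\xi$.
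\item Suppose that $\pi_\xi$ has rational fibers, and that either $\CZ_\xi$ is $j$-saturated or $m_j(\CZ_\xi)=1$. Then $\pi_{s_j\xi}$ has rational fibers.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:hecke}(1), the morphism $\pi_{s_j\xi}$ is the restriction to a dense open substack of the composition
\[
\CI_\xi\times_{\CB_j}\CB\longrightarrow\CZ_\xi\times_{\CB_j}\CB\longrightarrow\CZ_{s_j\xi}.
\]
The first arrow is the base change of $\pi_\xi$ along a $\BP^1$-bundle. The second is the base change of $\CZ_\xi\to\rho_j(\CZ_\xi)$ along $\rho_j$. If $\CZ_\xi$ is $j$-saturated, the second arrow is a $\BP^1$-bundle with a diagonal section. Otherwise it is generically finite of degree $m_j(\CZ_\xi)$. Both assertions follow.
\end{proof}

\subsection{Paths in the quantum Bruhat graph.}

\begin{lem}\label{lem:path}
For each $\xi\in\Xi$ there is a sequence $\xi_0,\xi_1,\dots,\xi_r=\xi$ such that $\pi_{\xi_0}$ is generically finite and, for each $k$, we have $\xi_k=s_{j_k}\xi_{k-1}$ for an ascent $j_k$ of $\xi_{k-1}$.
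\end{lem}

\begin{proof}
Write $\xi=(w,[\nu])$ with $\nu\in Q^\vee$. Choose a strictly dominant $\lambda\in Q^\vee$ such that $\mu:=\nu-\lambda$ is strictly antidominant, and put $\xi_0:=(w,[\mu])$.

There is a $T$-bundle whose induced $G$-bundle has a tautological section of degree $[\mu]$, with normal bundle $\bigoplus_{\alpha\in\Delta^+\setminus\Delta_P}\CO(\pair{\alpha}{\mu})$. This normal bundle has no non-zero sections, so the tautological section is isolated. Choosing flags in the required positions, we obtain a point of $\CI_{\xi_0}$ at which $\pi_{\xi_0}$ is quasi-finite. Thus $\pi_{\xi_0}$ is generically finite.

We have $\xi=t_{w\lambda}\xi_0$. Take a reduced expression $t_{w\lambda}=s_{j_r}\cdots s_{j_1}$, and set $\xi_k:=s_{j_k}\cdots s_{j_1}\xi_0$. The affine roots $\beta_k:=s_{j_1}\cdots s_{j_{k-1}}\alpha_{j_k}$ are the inversions of the translation $t_{w\lambda}$. Their classical parts $\bar\beta_k$ therefore all pair with $w\lambda$ with the same non-zero sign. Hence the roots $w^{-1}\bar\beta_k$ are all positive or all negative.

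The root $w^{-1}\bar\beta_k$ decides whether $j_k$ is an ascent, a descent, or neutral for $\xi_{k-1}$. So the sequence contains no descents or no ascents. Since $\dim\CI_\xi-\dim\CI_{\xi_0}=c_1([\lambda])>0$, Lemma~\ref{lem:hecke} shows that it contains no descents. It remains to delete the neutral steps.
\end{proof}

\begin{prop}\label{prop:subword}
For each $\xi\in\Xi$ there exists $\xi'\le\xi$ such that $\CZ_{\xi'}=\CZ_\xi$ and $\pi_{\xi'}$ is generically finite.
\end{prop}

\begin{proof}
Take the sequence of Lemma~\ref{lem:path}. Put $\xi'_0:=\xi_0$ and
\[
\xi'_k:=\begin{cases}\xi'_{k-1}&\text{if $\CZ_{\xi_{k-1}}$ is $j_k$-saturated},\\ s_{j_k}\xi'_{k-1}&\text{otherwise}.\end{cases}
\]
We show by induction that $\CZ_{\xi'_k}=\CZ_{\xi_k}$ and that $\pi_{\xi'_k}$ is generically finite. In the first case, $\CZ_{\xi_k}=\CZ_{\xi_{k-1}}$ and there is nothing to prove. In the second case, $\CZ_{\xi'_{k-1}}$ is not $j_k$-saturated, so $j_k$ is an ascent of $\xi'_{k-1}$ by Lemma~\ref{lem:hecke}(2). Lemmas~\ref{lem:hecke}(1) and \ref{lem:step}(1) then complete the step. Set $\xi':=\xi'_r$.

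Write $\xi'=(z,e)$ and $\xi=(x,d)$; we must show that $\xi'\le\xi$. Subtracting $e$ from the second component commutes with the affine Weyl group and preserves ascents. Let $\CZ'_\eta$ denote the loci obtained when $(w_1,w_2)$ is replaced by $(z^\vee,\mcr{\lng})$. By Lemma~\ref{lem:hecke}(1), each ascent replaces such a locus by its saturation. The sequence $(\xi'_k)$ performs only some of the saturations performed by $(\xi_k)$, in the same order. Hence
\[
\CZ'_{(z,0)}\subset\CZ'_{(x,d-e)}.
\]
General translates of $Y_{z^\vee}$ and $Y_z$ meet, so the left-hand side is $\CB$ by Lemma~\ref{lem:dominant}. The right-hand side is then $\CB$ as well. Thus $d-e\ge0$, and a curve of degree $d-e$ joins general translates of $Y^z$ and $Y_x$. Lemma~\ref{lem:2pt} gives $\xi'\le\xi$.
\end{proof}

\subsection{The multiplicity-free case.}\label{subsec:mf}
In this subsection, we assume that $[Y_{w_1}]*[Y_{w_2}]$ is multiplicity-free.

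\begin{lem}\label{lem:degone}
Let $\xi\in\Xi$. If $\pi_\xi$ is generically finite, then $\deg\pi_\xi=1$. If $\CZ_\xi$ is not $j$-saturated, then $m_j(\CZ_\xi)=1$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:subword}, we may assume for both assertions that $\pi_\xi$ is generically finite. We use induction on the codimension of $\CZ_\xi$. If $\CZ_\xi=\CB$, the first assertion follows from Lemma~\ref{lem:dominant}, and the second is vacuous.

Otherwise, by Lemma~\ref{lem:saturated}, there are indices $j$ for which $\CZ_\xi$ is not $j$-saturated. Any such $j$ is an ascent of $\xi$, and $\CZ_{s_j\xi}$ has smaller codimension. Lemma~\ref{lem:step}(1) and the induction hypothesis give $m_j(\CZ_\xi)\deg\pi_\xi=\deg\pi_{s_j\xi}=1$.
\end{proof}

\begin{prop}\label{prop:fibers}
For every $\xi\in\Xi$, the morphism $\pi_\xi$ has rational fibers.
\end{prop}

\begin{proof}
Take the sequence of Lemma~\ref{lem:path}. By Lemma~\ref{lem:degone}, the morphism $\pi_{\xi_0}$ has degree $1$, and Lemma~\ref{lem:step}(2) applies at each step.
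\end{proof}

\begin{prop}\label{prop:sing}
For every $\xi\in\Xi$, the stack $\CZ_\xi$ has rational singularities.
\end{prop}

\begin{proof}
We use induction on the codimension, starting from the smooth stack $\CB$. Let $\CN\subsetneq\CZ_\xi$ be the closed locus of points at which $\CZ_\xi$ does not have rational singularities; it includes the non-normal points. By Lemma~\ref{lem:saturated}, it suffices to show that $\CN$ is $j$-saturated for every $j$. If $\CZ_\xi$ is $j$-saturated, this holds because $\CZ_\xi\to\rho_j(\CZ_\xi)$ is smooth.

Suppose that $\CZ_\xi$ is not $j$-saturated. By induction, $\CZ_{s_j\xi}=\rho_j^{-1}\rho_j(\CZ_\xi)$ has rational singularities, and hence so does $\rho_j(\CZ_\xi)$. Pull back to an irreducible smooth affine chart $\bar Z$ of $\rho_j(\CZ_\xi)$. We obtain a $\BP^1$-bundle $\varphi:V\to\bar Z$ and a reduced closed subscheme $Z\subset V$, which is a chart of $\CZ_\xi$. By Lemma~\ref{lem:degone}, the map $Z\to\bar Z$ is birational.

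Let $\psi:\widetilde Z\to Z$ be a resolution of singularities, and let $C$ be the cone of $\CO_Z\to R\psi_*\CO_{\widetilde Z}$. The preimage of $\CN$ in $Z$ is the union of the supports of the cohomology sheaves $\CH^k(C)$. Since $\bar Z$ has rational singularities, we have $R\varphi_*R\psi_*\CO_{\widetilde Z}=\CO_{\bar Z}$. We also have $\varphi_*\CO_Z=\CO_{\bar Z}$, because $\bar Z$ is normal. The functors $R^i\varphi_*$ vanish for $i\ge2$, so $R^1\varphi_*\CO_Z$ is a quotient of $R^1\varphi_*\CO_V=0$. It follows that $R\varphi_*C=0$.

The spectral sequence with terms $R^i\varphi_*\CH^k(C)$ has only two columns, so it degenerates. Hence $\varphi_*\CH^k(C)=0$ for all $k$. Suppose that the support of $\CH^k(C)$ met a fiber of $\varphi$ in a non-empty finite set. The support would then be finite over a neighborhood of the corresponding point of $\bar Z$, and $\varphi_*\CH^k(C)$ would be non-zero. Thus each support is a union of fibers of $\varphi$, and $\CN$ is $j$-saturated.
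\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
Consider the morphism
\[
\pi:\CI(u,v^\vee,1;d)\longrightarrow\CZ(u,v^\vee,1;d).
\]
The hypothesis says that two of the classes $[Y_u]$, $[Y_{v^\vee}]$, $[Y_1]$ have a multiplicity-free product. The definitions of $\CI$ and $\CZ$ are symmetric in the three marked points. After renumbering these points, Propositions~\ref{prop:fibers} and \ref{prop:sing} therefore show that $\pi$ has rational fibers and that its target has rational singularities.

Map $G/B$ to $\CB$ by sending $gB$ to the trivial bundle with flags $(B,\lng B,gB)$. This morphism is smooth, being the composition of $G/B\to[T\backslash G/B]$ with an open immersion. The pullback of $\CI(u,v^\vee,1;d)$ is $M^\circ\times_YG/B$, where $M^\circ\subset M_d(Y_u,Y^v)$ is the dense open subset of Proposition~\ref{prop:kleiman} and the fiber product is taken along $\ev_3$. Taking the closure of the image commutes with smooth base change. So the pullback of $\CZ(u,v^\vee,1;d)$ is the preimage of $\Gamma_d(Y_u,Y^v)$ in $G/B$. Since $G/B\to Y$ is smooth and surjective, this proves (2).

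The same description shows that the general fibers of $M^\circ\to\Gamma_d(Y_u,Y^v)$ are rational. They are dense in the general fibers of \eqref{eq:ev}, because $M_d(Y_u,Y^v)$ is irreducible. This proves (1). Part (3) follows from (1), (2), Proposition~\ref{prop:kleiman}, and Theorem~\ref{thm:kollar}. \qed

\subsection{Proofs of Proposition~\ref{prop:nonempty} and Theorem~\ref{thm:mobius}.}
Take $(w_1,w_2)=(u,v^\vee)$ and $\xi=(x,d)$. A general translate of $Y_x$ meets $\Gamma_d(Y_u,Y^v)$ if and only if $\GW_d(u,v^\vee,x)\neq\emptyset$, that is, if and only if $\CZ_\xi=\CB$.

Suppose that $\CZ_\xi=\CB$, and take $\xi'\le\xi$ as in Proposition~\ref{prop:subword}. Then $\pi_{\xi'}$ is generically finite onto $\CB$, so $\xi'\in S(u,v)$ by Lemma~\ref{lem:dominant}. Thus $\xi\in U(u,v)$.

Conversely, let $(z,e)\in S(u,v)$ satisfy $(z,e)\le(x,d)$. By Lemma~\ref{lem:2pt}, the $B$-stable Schubert variety $\Gamma_{d-e}(Y_x)$ meets $Y^z$, and hence contains $Y_z$. For general $g\in G$, there is a stable map in $M_e(Y_u,Y^v)$ whose third marked point is sent to $gY_z$. If $d=e$, this point already lies in $gY_x$. Otherwise, attach there a stable curve of degree $d-e$ that reaches $gY_x$, and move the third marked point to a point over $gY_x$. In both cases $gY_x$ meets $\Gamma_d(Y_u,Y^v)$. This proves Proposition~\ref{prop:nonempty}.

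Now assume that $[Y_u]*[Y^v]$ is multiplicity-free. We have just shown that $\GW_d(u,v^\vee,x)$ is non-empty exactly when $\xi\in U(u,v)$. In that case it is irreducible and rational, by Lemma~\ref{lem:dominant} and Proposition~\ref{prop:fibers}. It has rational singularities by Proposition~\ref{prop:kleiman}, so its structure sheaf has Euler characteristic $1$. This proves \eqref{eq:axiom}.

By \eqref{eq:key}, the function $\xi\mapsto\sum_{\zeta\le\xi}N^\zeta$ is therefore the indicator function of $U(u,v)$. Only finitely many elements of effective degree lie below a given $\xi$, so M\"obius inversion applies and gives \eqref{eq:mobius}. This completes the proof of Theorem~\ref{thm:mobius}. \qed

\end{document}
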